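\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ent}{\mathsf{h}}

\begin{document}
\title{Computation Replication for Mobile Edge Computing: A Short Proof of the Computation-Communication Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tao and Chen determined, within a factor of two, how the uploading and downloading times of a mobile edge computing network depend on the number of edge nodes that compute each task. Their proof uses asymptotic interference alignment and quoted degrees-of-freedom theorems. This paper gives a self-contained proof of their four theorems that needs neither. Following the idea of ergodic alignment, we group together time slots whose channels differ in at most one link per edge node. For binary offloading, an edge node then obtains an input by subtracting two observations, and a user obtains its output by adding its observations. The resulting uploading time is optimal for all numbers of users and edge nodes, with no divisibility condition. For partial offloading, one finite scheme, zero-forcing and time sharing give the whole tradeoff.
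\end{abstract}

\section{Introduction}
In mobile edge computing (MEC), users upload tasks to nearby edge nodes (ENs) and download the results over a shared wireless channel. Computing a task at several ENs adds uplink traffic, but it lets those ENs cooperate in the downlink. Li, Tao and Chen \cite{LTC} quantified this tradeoff for $M$ ENs and $N$ users when each task is computed $r$ times. If tasks are indivisible (binary offloading) and $M$ divides $N$, they achieve the normalized uploading and downloading times
\[
\min\Big\{1+\frac{Nr}{M},\,N\Big\}\qquad\text{and}\qquad \min\Big\{1+\frac NM,\,\frac Nr\Big\}.
\]
The first is optimal, and the second is within a factor of two of optimal. They prove a companion result for divisible tasks (partial offloading).

The terms $N$ and $N/r$ come from time division and zero-forcing. The difficulty lies in the other two terms. For these, \cite{LTC} gives two Cadambe--Jafar constructions \cite{CJ,CJX}. Each builds beamformers from monomials in the channel gains, proves that a large matrix of monomials has full rank, and lets the degree tend to infinity. The uplink term also follows from the degrees-of-freedom (DoF) region in \cite{Ke}, which again rests on asymptotic alignment. For partial offloading, \cite{LTC} quotes further results of this kind, on the X-multicast channel \cite{HND,XTL} and on the cooperative X channel (see \cite{Girgis}).

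Our starting point is simpler. Take three users and three ENs, where EN $i$ computes task $i$. Suppose that two slots have the same cross gains and independent direct gains. If every user sends the same symbol in both slots, each EN removes all interference by one subtraction. In a fading channel, almost all slots can be sorted into approximate pairs of this kind.

Matching slots by their quantized channels is the \emph{ergodic interference alignment} of Nazer, Gastpar, Jafar and Vishwanath \cite{NGJV}, the closest earlier work. Assuming uniform phases, they deliver $n$ messages to each receiver in $n+1$ slots, and they treat the X channel with two receivers. Other pairing rules appear in \cite{GJ,Samadi}. Holding unwanted links fixed while wanted links vary is the principle of \emph{blind interference alignment} \cite{Jafar,WGJ}, which \cite{LJ} extends to multicast messages. We borrow both ideas. They combine in one lemma: a linear scheme may prescribe \emph{any} joint law for the channels in its block, provided that each slot has the correct marginal law. No phase symmetry is needed.

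For binary offloading, this lemma reduces the two alignment constructions to the two identities \eqref{eq:subtract} and \eqref{eq:add}. The second is the transpose of the first. The argument works for all $M$ and $N$, so it also improves on the padding that \cite{LTC} uses when $M$ does not divide $N$.

For partial offloading, the claimed times are piecewise affine in $r$, with corners at $1$, $\min\{M,N\}$ and $M$. Time sharing, as used for caches in \cite{MN,STS}, therefore removes the cooperative X channel from the proof. What remains is one finite scheme, a variant of the switching patterns of \cite{WGJ,LJ}. The converses follow the usual genie argument \cite{CJ,Ke,LTC}, which we shorten and include. Besides elementary probability, the only results we assume are Fano's inequality, the maximum-entropy property of the Gaussian law, and the random coding theorem for memoryless channels \cite{EK}.

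Section \ref{sec:model} recalls the model. Sections \ref{sec:binary} and \ref{sec:partial} treat binary and partial offloading, and Section \ref{sec:conclusion} concludes. Theorems \ref{thm:1}--\ref{thm:4} are numbered as in \cite{LTC}.

\textbf{Notations:} $[a]=\{1,\dots,a\}$, and $\Z_a=\{0,\dots,a-1\}$ with addition modulo $a$. We write $\ent(\cdot)$ for differential entropy and $\|\cdot\|$ for the Euclidean or Frobenius norm. Logarithms are to base $2$.

\section{Problem Formulation}\label{sec:model}
\subsection{MEC Network Model}
We use the model of \cite{LTC}. There are $M\ge2$ ENs indexed by $\Z_M$ and $N\ge2$ users indexed by $\Z_N$, all with one antenna. In uplink slot $t$, EN $i$ receives
\[
Y_i(t)=\sum_{j}h_{ij}(t)X_j(t)+Z_i(t),
\]
where the noises are independent $\mathcal{CN}(0,1)$. The downlink has the same form, with gain $g_{ji}(t)$ from EN $i$ to user $j$. The gains are i.i.d.\ over links and slots, have a continuous law, and are known to all nodes. A codeword of length $T$ has energy at most $TP$, where $P$ is the power of the phase in question.

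The converses use $\E\log(1+|h|^2)<\infty$, and likewise for $g$. This is implicit in \cite{LTC}, since otherwise a single link has infinite capacity.

We use the following fact several times. A nonzero polynomial in independent continuous random variables is almost surely (a.s.) nonzero. This follows by induction on the number of variables, since a nonzero univariate polynomial has finitely many roots.

\subsection{Task Offloading Procedure}
Task $j$ has an input $W_j$ of $L$ bits and an output of $\widetilde L$ bits. Within each phase, these messages are independent and uniform. In binary offloading, each task is assigned to a nonempty set of ENs. In partial offloading, a task may first be cut into disjoint parts with proportional outputs, and each part is assigned to its own nonempty set of ENs. The \emph{computation load} $r\in[1,M]$ is the sum over ENs of the number of assigned input bits, divided by $NL$.

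\subsubsection{Uploading phase}
In $T^u$ slots, every EN must decode all inputs assigned to it.
\subsubsection{Downloading phase}
Every EN now holds the corresponding outputs. In $T^d$ slots, every user must decode the whole output of its task.

A policy is feasible if both error probabilities vanish as $L,\widetilde L\to\infty$.

\subsection{Performance Metric}
\begin{definition}
The normalized uploading time (NULT) and normalized downloading time (NDLT) of a feasible policy are
\[
\tau^u=\lim_{P\to\infty}\lim_{L\to\infty}\frac{\E[T^u]}{L/\log P},\qquad
\tau^d=\lim_{P\to\infty}\lim_{\widetilde L\to\infty}\frac{\E[T^d]}{\widetilde L/\log P}.
\]
A pair is achievable at load $r$ if some feasible policy with that load has times no larger than the pair. The infima of the two times at load $r$ are $\tau^{u*}(r)$ and $\tau^{d*}(r)$.
\end{definition}

\section{Communication Latency Analysis for Binary Offloading}\label{sec:binary}
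\subsection{Main Results}
\begin{theorem}[Achievable result]\label{thm:1}
For all $M,N$ and every $r\in[M]$, binary offloading achieves
\begin{equation}\label{eq:binary}
\tau^u_a(r)=\min\Big\{1+\Big\lceil\frac{Nr}{M}\Big\rceil,\,N\Big\},\qquad
\tau^d_a(r)=\min\Big\{1+\Big\lceil\frac{N}{M}\Big\rceil,\,\frac{N}{\min\{r,N\}}\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}[Converse]\label{thm:2}
For every $r\in[1,M]$ such that $Nr$ is an integer, binary offloading has
\[
\tau^{u*}(r)\ge\min\Big\{1+\Big\lceil\frac{Nr}{M}\Big\rceil,\,N\Big\},\qquad
\tau^{d*}(r)\ge\frac{N}{\min\{M,N\}}.
\]
\end{theorem}

\begin{corollary}[Optimality]\label{cor:1}
For $r\in[M]$, the NULT in \eqref{eq:binary} is optimal. If $M$ divides $N$, the NDLT in \eqref{eq:binary} is at most twice the optimum.
\end{corollary}

\begin{remark}
When $M$ divides $N$, \eqref{eq:binary} is exactly the pair of \cite{LTC}. Otherwise, \cite{LTC} adds users and idles ENs, and applies its formulas to a network with $N'\ge N$, $M'\le M$, $M'\mid N'$ and $r\le M'$. This case is covered too. Indeed, the four terms in \eqref{eq:binary} are at most $1+N'r/M'$, $N'$, $1+N'/M'$ and $N'/r$, respectively.
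\end{remark}

\subsection{Achievable Task Offloading Scheme for Theorem \ref{thm:1}}\label{sec:scheme}
Consider either phase. Each message is held by some transmitters and wanted by some receivers. A \emph{block scheme} with $s$ slots and $d$ complex symbols per message consists of the following.
\begin{enumerate}
\item[(a)] There are $s$ random channel matrices. Each has the law of the channel in one slot, but they may depend on one another in any way.
\item[(b)] In each slot, each transmitter sends a linear combination of the symbols it holds.
\item[(c)] Each receiver applies a linear map to its $s$ observations. With the matrices in (a) and no noise, this map a.s.\ returns the symbols it wants.
\end{enumerate}
The coefficients in (b) and (c) may depend on the matrices and on additional randomness.

\begin{lemma}\label{lem:match}
If such a block scheme exists, then messages of $L$ bits can be delivered over the actual channel in normalized time $s/d$.
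\end{lemma}
The proof, in Appendix A, serves each prescribed matrix by an actual slot whose gains agree with it to within $P^{-1/2}$. The mismatch is then no larger than the noise, up to a constant.

\subsubsection{Task assignment and uploading}
Call $p(j)=\lfloor jM/N\rfloor$ the \emph{home} of task $j$, and assign this task to the ENs $p(j),\dots,p(j)+r-1$ modulo $M$. The tasks of EN $i$ are the residues modulo $N$ of the integers $j$ with
\[
i-r+1\le jM/N<i+1 .
\]
These integers lie in a half-open interval of length $Nr/M$. Hence each EN computes at most $n=\lceil Nr/M\rceil$ tasks. In the same way, each EN is home to at most $m=\lceil N/M\rceil$ tasks.

List the tasks of EN $i$ as $j(i,1),j(i,2),\dots$. Draw a channel matrix $\bH(0)$. For $k\in[n]$, form $\bH(k)$ from $\bH(0)$ by redrawing independently, for each EN $i$, the gain between $i$ and user $j(i,k)$. If the list of EN $i$ has fewer than $k$ entries, its gains are left alone. Each $\bH(k)$ has i.i.d.\ entries with the correct law, so (a) holds.

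Every user $j$ sends the same symbol $x_j$ in slots $0,\dots,n$. Only one gain of EN $i$ differs between slots $0$ and $k$, so
\begin{equation}\label{eq:subtract}
Y_i(k)-Y_i(0)=\big(h_{ij}(k)-h_{ij}(0)\big)\,x_j\qquad\text{for } j=j(i,k).
\end{equation}
The coefficient is a.s.\ nonzero. By Lemma \ref{lem:match}, the NULT $n+1$ is achievable. Letting the users transmit one at a time achieves $N$.

\subsubsection{Results downloading}
Now let $j(i,1),j(i,2),\dots$ list only the tasks whose home is $i$. Build downlink matrices for slots $0,\dots,m$ from these lists by the same redrawing. Let $x_j$ be an output symbol for user $j$. EN $i$ sends
\[
X_i(k)=x_{j(i,k)}\quad(k\in[m]),\qquad X_i(0)=-\sum_{k=1}^mX_i(k),
\]
where $X_i(k)=0$ if its list has fewer than $k$ entries. User $j$ adds its observations:
\begin{equation}\label{eq:add}
\sum_{k=0}^mY_j(k)=\sum_{i}\sum_{k=1}^m\big(g_{ji}(k)-g_{ji}(0)\big)X_i(k).
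\end{equation}
The difference of gains vanishes unless $j=j(i,k)$, and exactly one pair $(i,k)$ has this property. So the sum is a.s.\ a nonzero multiple of $x_j$, and the NDLT $m+1$ is achievable.

The other option is zero-forcing, which only requires each output to be held by $r$ ENs. Put $\sigma=\min\{r,N\}$ and take $N$ independent slots. Slot $k$ serves users $k,\dots,k+\sigma-1$ modulo $N$. For each served user $j$, choose $\sigma$ ENs holding its output. The $\sigma\times\sigma$ matrix of gains from these ENs to the served users is a.s.\ invertible. Send a new symbol for $j$ along the column of the inverse that belongs to $j$. It reaches $j$ with gain one and every other served user with gain zero. Each user is served $\sigma$ times, so the NDLT $N/\sigma$ is achievable.

Choosing the better option in each phase proves Theorem \ref{thm:1}.\hfill$\square$

\subsection{Proof of Converse for Theorem \ref{thm:2} and Corollary \ref{cor:1}}
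Fix $P\ge1$ and condition on the channel sequence. Let $T$ be the length of the phase. By adding idle slots, we may assume that $T\ge\sqrt L$, with $\widetilde L$ in place of $L$ in the downlink. Outside an event of probability $o(1)$ as the message length grows, two things hold. The conditional error probability is $o(1)$, by Markov's inequality. The time averages of the channel used below are within $o(1)$ of their means, by the strong law of large numbers. It suffices to bound $T$ for the remaining sequences. Constants in $O(T)$ do not depend on $P$.

\begin{lemma}\label{lem:rank}
Let $F\subseteq[T]$. For $t\in F$, let $Y(t)=A(t)X(t)+Z(t)$, where $A(t)$ is a submatrix of the channel matrix of rank at most $\nu$, and $X(t)$ and $Z(t)$ are the corresponding inputs and noises. Then
\[
\ent(Y_F)-\ent(Z_F)\le\nu|F|\log P+O(T).
\]
In particular, suppose that $\beta L$ message bits can be decoded from such observations, given the other messages. Then the normalized time is at least $\beta/\nu$.
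\end{lemma}
\begin{proof}
Let $Q_t=\E[X(t)X(t)^*]$ and $q_t=\operatorname{tr}Q_t$. By the Gaussian entropy bound, slot $t$ contributes at most
\begin{align*}
\log\det\big(I+A(t)Q_tA(t)^*\big)&\le\nu\log\big(1+\|A(t)\|^2q_t\big)\\
&\le\nu\Big[\log P+\log\big(1+\|A(t)\|^2\big)+\frac{q_t}{P}\log e\Big].
\end{align*}
The last two terms sum to $O(T)$, by the law of large numbers and the power constraint. Fano's inequality now gives $\beta L-o(L)\le \nu T\log P+O(T)$, which proves the last assertion.
\end{proof}

\subsubsection{Lower bound and optimality of NULT}
By averaging, some EN $i$ computes $a\ge\lceil Nr/M\rceil$ tasks. If $a=N$, Lemma \ref{lem:rank} gives $\tau^u\ge N$. Otherwise, choose a task $k$ not computed at $i$ and an EN $l$ that computes it. Reveal the other $N-a-1$ inputs. We show that $\tau^u\ge a+1$.

Put $U_i=h_{ik}X_k+Z_i$ and $U_l=h_{lk}X_k+Z_l$, slot by slot. Fix $K>0$ and let
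\[
F=\{t:|h_{lk}(t)|>K|h_{ik}(t)|\},\qquad V=U_l-\rho\, U_i,
\]
where $\rho=0$ on $F$ and $\rho=h_{lk}/h_{ik}$ off $F$.

From $Y_i$ one decodes the $a$ inputs of EN $i$. All inputs except $W_k$ are then known, so one can compute $U_i$. With $V$ one obtains $U_l$, then $Y_l$, and then $W_k$. Given all inputs, $(Y_i,V)$ is a translate of $(Z_i,Z_l-\rho Z_i)$, whose entropy is $\ent(Z_i)+\ent(Z_l)$. Thus Fano's inequality gives
\begin{align*}
(a+1)L-o(L)&\le\big[\ent(Y_i)-\ent(Z_i)\big]+\big[\ent(V)-\ent(Z_l)\big]\\
&\le(T+|F|)\log P+O(T).
\end{align*}
For the last step, apply Lemma \ref{lem:rank} to $Y_i$, and to $V=U_l$ on $F$. Off $F$, the variable $V=Z_l-\rho Z_i$ has variance at most $1+K^2$, so these slots contribute $O(T)$. It follows that
\[
\tau^u\ge\frac{a+1}{1+\mathbb P(|h_{lk}|>K|h_{ik}|)}.
\]
Letting $K\to\infty$ gives $\tau^u\ge a+1$. The resulting bound matches \eqref{eq:binary}.

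\subsubsection{Lower bound and gap of NDLT}
Together, the users decode $N\widetilde L$ bits through matrices of rank at most $\min\{M,N\}$. Lemma \ref{lem:rank} gives $\tau^d\ge N/\min\{M,N\}$. If $M$ divides $N$, then $\tau^d_a(r)\le1+N/M\le2N/M$. This proves Theorem \ref{thm:2} and Corollary \ref{cor:1}.\hfill$\square$

\subsection{Numerical Example}
Let $M=4$, $N=6$ and $r=2$. The ENs compute the tasks $\{5,0,1\}$, $\{0,1,2\}$, $\{2,3,4\}$ and $\{3,4,5\}$. By \eqref{eq:subtract}, the NULT is $4$, whereas padding to a divisible network gives at least $5$. In downlink slots $0$, $1$ and $2$, the four ENs send
\[
-(x_0+x_1,\ x_2,\ x_3+x_4,\ x_5),\qquad (x_0,\ x_2,\ x_3,\ x_5),\qquad (x_1,\ 0,\ x_4,\ 0).
\]
Each user adds its three observations, and the NDLT is $3$.

\section{Communication Latency Analysis for Partial Offloading}\label{sec:partial}
\subsection{Main Results}
\begin{theorem}[Achievable result]\label{thm:3}
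For every real $r\in[1,M]$, partial offloading achieves
\begin{equation}\label{eq:partial}
\tau^u_a(r)=1+\frac{(N-1)r}{M},\qquad \tau^d_a(r)=1+\frac{\max\{N-r,0\}}{M}.
\end{equation}
\end{theorem}
Both functions are convex and are affine between consecutive integers. So \eqref{eq:partial} is the lower convex envelope stated in \cite{LTC}.

\begin{theorem}[Converse]\label{thm:4}
For every $r\in[1,M]$, partial offloading has
\[
\tau^{u*}(r)\ge\max\Big\{\frac{Nr}{M},1\Big\},\qquad \tau^{d*}(r)\ge\frac{N}{\min\{M,N\}}.
\]
\end{theorem}

\begin{corollary}[Optimality]\label{cor:2}
Each time in \eqref{eq:partial} is at most twice its lower bound.
\end{corollary}

\subsection{Achievable Task Offloading Scheme for Theorem \ref{thm:3}}
The following lemma, proved in Appendix B, serves both phases.

\begin{lemma}\label{lem:grid}
Consider $a$ transmitters and $b$ receivers, and let $r\in[b]$. Suppose that for each $c\in\Z_b$, each transmitter has one message wanted by the receivers $c,\dots,c+r-1$ modulo $b$. Then there is a block scheme with $s/d=ar+b-r$.
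\end{lemma}

\subsubsection{Task partition and uploading}
Let $r\in[M]$. Cut each task into $M$ equal parts, and assign part $c$ to the ENs $c,\dots,c+r-1$ modulo $M$. Apply Lemmas \ref{lem:grid} and \ref{lem:match} with $(a,b)=(N,M)$ to messages of $L/M$ bits. The NULT is $(Nr+M-r)/M$, as in \eqref{eq:partial}.

\subsubsection{Results downloading}
If $r=1$, each EN holds one part of every output. Lemmas \ref{lem:grid} and \ref{lem:match} with $(a,b,r)=(M,N,1)$ give the NDLT $(M+N-1)/M$. If $r\ge\min\{M,N\}$, apply the zero-forcing scheme of Section \ref{sec:scheme} to one part at a time. The NDLT is $N/\min\{r,N\}=\max\{N/M,1\}$. Both values agree with \eqref{eq:partial}.

\subsubsection{Other computation loads}
We have achieved \eqref{eq:partial} at $r=1$, $r=\min\{M,N\}$ and $r=M$. Both functions in \eqref{eq:partial} are affine between consecutive points of this list. Given two such points, offload a fraction $\lambda$ of every task by the first policy and the rest by the second, in separate slots. The load, the NULT and the NDLT are then all averaged with the weights $\lambda$ and $1-\lambda$. This proves Theorem \ref{thm:3}.\hfill$\square$

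\subsection{Proof of Converse for Theorem \ref{thm:4} and Corollary \ref{cor:2}}
\subsubsection{Lower bound and gap of NULT}
Some EN decodes at least $NrL/M$ bits with one antenna, so Lemma \ref{lem:rank} gives $\tau^u\ge Nr/M$. Next, reveal all inputs but one and subtract their signals. The ENs together decode the remaining $L$ bits through one column of the channel matrix, so $\tau^u\ge1$. Finally, $\tau^u_a(r)\le1+Nr/M\le2\max\{Nr/M,1\}$.

\subsubsection{Lower bound and gap of NDLT}
The downlink bound of Theorem \ref{thm:2} did not use the task assignment, so it holds here. Also, $\tau^d_a(r)\le1+N/M\le2\max\{N/M,1\}=2N/\min\{M,N\}$.\hfill$\square$

\section{Conclusion}\label{sec:conclusion}
The tradeoff of \cite{LTC} can be proved without asymptotic alignment. After slots are matched, binary offloading needs only a subtraction, a sum and zero-forcing. Partial offloading needs one more finite scheme and time sharing. Like the alignment proofs in \cite{LTC}, ours uses the variation of the gains from slot to slot. It also inherits the long delay of ergodic alignment, because the wait for a matching slot grows with $P$. This does not affect the NULT or the NDLT, in which the message length tends to infinity first, but we make no claim about short messages.

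\appendix
\subsection{Proof of Lemma \ref{lem:match}}
We adapt the quantization argument of \cite{NGJV}. Fix $\epsilon\in(0,1)$. Call a realization of the block scheme \emph{good} if all its gains and coefficients have modulus at most $K$. Choose $K$ so that this has probability at least $1-\epsilon$. Given $P$, split the matrices with entries bounded by $K$ into finitely many cells, within which corresponding entries differ by at most $P^{-1/2}$. All other matrices form one more cell.

\subsubsection{Scheduling}
Draw $B$ independent realizations of the scheme, known to all nodes. Together they request $Bs$ matrices. Give each actual slot to the first unserved request in the same cell as the actual matrix, and leave it idle if there is none.

By (a) and the law of large numbers, a cell of probability $p>0$ receives $(p+o(1))Bs$ requests as $B\to\infty$. It is visited $(1+\epsilon)(p+o(1))Bs$ times in the first $(1+\epsilon)Bs$ slots. A cell of probability zero a.s.\ receives no request. So all requests are served by this deadline with probability $1-o(1)$, and we may analyze the system without the deadline.

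In that system, given the requests, the matrices serving them are independent, and each has the channel law conditioned on its cell. The $B$ blocks are therefore independent uses of one memoryless channel.

\subsubsection{Coding}
Let $D$ be the total number of symbols in a block. Take these symbols independent and uniform on the disc of radius $\sqrt P/(KD)$. Run the scheme in good blocks and stay silent in the others. Every transmitted sample has modulus at most $\sqrt P$, so the power constraint holds.

In a good block, replacing a requested matrix by the actual one changes each observation by at most the number of transmitters. Hence the map in (c) returns, for each wanted symbol $x$, an estimate $\hat x$ with mean square error at most a constant $C$ independent of $P$. Let $G$ be the indicator of a good block, which is independent of $x$. The Gaussian entropy bound gives
\[
I(x;\hat x,G)\ge(1-\epsilon)\big[\ent(x)-\log(\pi eC)\big]=(1-\epsilon)\log P-O(1).
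\]

Split each message into $d$ streams, one for each of its symbols. Encode each stream across the $B$ blocks with an independent random codebook having i.i.d.\ entries uniform on the disc. By the random coding theorem, every receiver can decode every wanted stream at any rate below this mutual information, treating the other streams as noise. The average error probability tends to zero, so the same holds for some fixed choice of codebooks and realizations.

Thus $(1+\epsilon)Bs$ slots carry $Bd\,[(1-\epsilon)\log P-O(1)]$ bits of every message. Letting $B\to\infty$, then $P\to\infty$, and then $\epsilon\to0$ gives the normalized time $s/d$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:grid}}
\subsubsection{The scheme}
Put $q=ar+b-r$ and index the slots by $t=(t_c)_{c\in\Z_b}\in\Z_q^{\,b}$. A \emph{line of direction $c$} is a set of $q$ slots obtained by varying only $t_c$. Write $\ell_c(t)$ for the line of direction $c$ through $t$. Let $C_i=\{i-r+1,\dots,i\}\subseteq\Z_b$ be the set of the $r$ message indices wanted by receiver $i$.

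For each $i$ and each value of $(t_c)_{c\in C_i}$, draw an independent row of $a$ i.i.d.\ gains. Use it as the row $\mathbf h_i(t)$ of receiver $i$. Every slot then has the correct law. Also draw independent Gaussian weights $w_c(t)$.

To each line $\ell$ of direction $c$, attach a column $\mathbf x_\ell\in\mathbb C^a$ holding one new symbol of message $c$ from each transmitter. In slot $t$, the transmitters send the respective entries of $\sum_cw_c(t)\,\mathbf x_{\ell_c(t)}$. So $s=q^b$ and $d=q^{b-1}$, and receiver $i$ observes
\[
Y_i(t)=\sum_{c\in\Z_b}w_c(t)\,\mathbf h_i(t)\,\mathbf x_{\ell_c(t)}.
\]

\subsubsection{Decoding}
If $c\notin C_i$, then $\mathbf h_i(t)$ is constant along each line $\ell$ of direction $c$. That line contributes a single unknown, $\mathbf h_i(t)\mathbf x_\ell$. If $c\in C_i$, the line contributes the $a$ wanted unknowns in $\mathbf x_\ell$. Receiver $i$ therefore has $q^b$ equations in $q^{b-1}(ar+b-r)=q^b$ unknowns. The determinant of this system is a polynomial in the weights and the drawn gains. It suffices to show that this polynomial is nonzero.

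Partition $\Z_q$ into sets $A_c$, of size $a$ for $c\in C_i$ and of size $1$ otherwise. Set $w_c(t)=1$ if the sum of the coordinates of $t$ lies in $A_c$, and $w_c(t)=0$ otherwise. Each equation now involves exactly one line. Along a line, the coordinate sum takes every value once, so a line of direction $c$ occurs in exactly $|A_c|$ equations.

The system is therefore block diagonal. An unwanted line gives the $1\times1$ block $(1)$. A wanted line gives an $a\times a$ block whose rows are distinct draws, because they have different values of $t_c$. Every block has a nonzero determinant as a polynomial in the gains. Hence, with the Gaussian weights, the system is a.s.\ invertible, simultaneously for all $b$ receivers.\hfill$\square$

\end{document}
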